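\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tran}{^{\mathsf{T}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\GE}{\mathrm{Ginibre}}
\newcommand{\HE}{\mathrm{Haar}}
\newcommand{\Qh}{\widehat{Q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Rolling the Remaining Dice: A Short Proof of Exactness for Matrix-Free
Simulation on Gaussian and Random Orthogonal Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu's Householder Dice (HD) algorithm simulates an iteration driven by a Gaussian
or Haar orthogonal matrix without generating the matrix. We give a short,
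self-contained proof that the simulated trajectory has exactly the right
distribution. The original proof follows the unrevealed part of the matrix from
one iteration to the next. We instead let the algorithm continue until nothing is
unrevealed. It has then built one explicit matrix that reproduces all of its
answers, and only the distribution of this matrix has to be found. For the
Gaussian ensemble this takes a sum of squares and a moment generating function.
For the Haar ensemble the matrix is a nested product of reflectors, which we read
from the inside out. The proof covers arbitrary measurable nonlinearities, any
order of multiplications by the matrix and its transpose, and linearly dependent
iterates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fast simulator of a large random system is most valuable in dimensions where no
direct experiment can check it. One would therefore like the reason for its
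correctness to be as plain as possible. The simulator studied here applies to
iterations
\begin{equation}\label{eq:dynamics}
x_{t+1}=f_t(M_tx_t,x_t,x_{t-1},\ldots,x_{t-d}),\qquad 1\le t\le T,
\end{equation}
in which the maps $f_t$ are Borel measurable and each $M_t$ stands for a random
matrix $Q$ or for its transpose. The Householder Dice (HD) algorithm of
Lu~\cite{Lu} replaces each product $M_tx_t$ by an \emph{answer} $y_t$, computed
from the past and from one fresh Gaussian vector $g_t$, which we call a
\emph{die}. For an $n\times n$ matrix, the answers cost $\mathcal{O}(nT)$ memory
and $\mathcal{O}(nT^2)$ operations in total. The main result of \cite{Lu},
Theorems~1 and~2 there, is that this replacement does not change the joint
distribution of the iterates when $Q$ has i.i.d.\ standard normal entries or is
Haar orthogonal.

Where does the difficulty lie? The vector $x_t$ depends on $Q$ through all the
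earlier products, and it may do so in an arbitrary way. The proof in \cite{Lu}
deals with this by keeping, at every time, a representation of $Q$ with a revealed
part and a hidden part. At each step the hidden part is exchanged for an
expression with the same distribution, which contains a new hidden matrix
independent of the past, and the result is brought back to its original form.

In this paper we prove both theorems without hidden matrices. The idea is to roll
the dice that the algorithm never needed. After finitely many extra steps, it has
built a complete matrix,
\[
\Qh=\sum_t u_tv_t\tran\quad\text{(Gaussian case)},\qquad
\Qh=L_1\cdots L_nR_n\cdots R_1\quad\text{(Haar case)},
\]
out of its own vectors $u_t,v_t$ and reflectors $L_t,R_t$. Later steps never
disturb earlier answers, so for every outcome of the dice the simulated trajectory
\emph{equals} the trajectory of \eqref{eq:dynamics} with $Q=\Qh$. It remains to
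identify the distribution of $\Qh$. In the Gaussian case, a linear functional of
$\Qh$ is a sum of conditionally normal terms whose variances add up to a constant,
so it is normal. This uses neither a decomposition of the Gaussian ensemble nor
its rotational invariance. In the Haar case, the inner factors of $\Qh$ form a
Haar element of a subgroup, which absorbs the reflector chosen by the dynamics.

The closest earlier work is of course \cite{Lu}. Tracking the unrevealed part of
the matrix is also the basis of Bolthausen's conditioning technique
\cite{Bolthausen,BayatiMontanari,RSF} and of recent treatments of adaptive
products with a Haar matrix \cite{DEM,CakmakOpper,ZhouSuzuki}. The couplings of
Sun, Woodruff, Yang and Zhang \cite[Lemma~4]{SWYZ} and of Reeves
\cite[Section~3.1]{Reeves} run in the direction opposite to ours: they start with
a Gaussian matrix and extract independent Gaussian vectors from it. The tools we
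use are classical. Completing a lazily drawn sample is familiar from random
permutations. Our Gaussian calculation is the discrete form of the exponential
martingale proof of L\'evy's characterization of Brownian motion
\cite[Chapter~IV]{RevuzYor}; see \cite[Section~4.2]{Ercan} for a recent
completion argument of this kind in vector balancing. The one-line coset identity
in our Haar proof is the step behind Stewart's sampler \cite{Stewart} and the
subgroup algorithm of Diaconis and Shahshahani \cite{DS}, and is equivalent to
\cite[Lemma~1]{Lu}. Our contribution is to reduce the exactness of HD to these two
calculations. Both are carried out in full, and no result of the works just cited
is assumed.

Section~\ref{sec:examples} shows the argument on $2\times2$ matrices.
Section~\ref{sec:main}, which can be read on its own, recalls the two algorithms,
proves the theorems and treats related ensembles. Section~\ref{sec:conclusion}
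sums up.

\section{Two Small Examples}
\label{sec:examples}

In both examples $Q$ is $2\times2$. The dynamics asks first for $Qe_1$ and then
for $Q\tran u$, where the unit vector $u$ is any function of the first answer.

\subsection{A Gaussian Matrix}

HD gives the answers $g_1$ and $(u\tran g_1,\alpha)\tran$, where $\alpha$ is a
fresh standard normal variable. One extra step supplies another such variable
$\beta$ and completes the matrix to
\[
\Qh=\big[\,g_1\;\big|\;\alpha u+\beta u_\perp\,\big],
\]
with $u_\perp$ a unit vector orthogonal to $u$. This matrix reproduces both
answers. Its inner product with a fixed matrix $[\,b\mid c\,]$ is
$b\tran g_1+(c\tran u)\alpha+(c\tran u_\perp)\beta$. The last two terms have
random conditional variances, $(c\tran u)^2$ and $(c\tran u_\perp)^2$, but these
always add up to $\norm{c}^2$. The dynamics decides how the variance is divided
among the dice and has no influence on the total.

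\subsection{An Orthogonal Matrix}

Here $\Qh=L_1(L_2R_2)R_1$ has first column $g_1/\norm{g_1}$, and both inner
reflectors have the form $\diag(1,\pm1)$. The dynamics chooses the sign in $L_2$,
after which a fair coin gives the sign in $R_2$. The product of the signs is a
fair coin whatever the dynamics has chosen. Thus the first column of $\Qh$ is
uniform on the circle, and the second is equally likely to be either unit vector
orthogonal to it. This is the Haar distribution.

\section{Main Results}
\label{sec:main}

\emph{Notation}: We write $e_1,e_2,\ldots$ for the standard basis, $E_k$ for the
span of $e_1,\ldots,e_k$, and $P_k$ for the orthogonal projection onto
$E_k^\perp$, with $E_0=\{0\}$. The ambient dimension is $m$ or $n$ according to
context. As in \cite{Lu}, $\GE(m,n)$ is the distribution of an $m\times n$ matrix
with i.i.d.\ standard normal entries, and $\HE(n)$ is the Haar probability measure
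on the orthogonal group $\mathbb{O}(n)$. Step $t$ is a \emph{right step} if
$M_t=Q$ and a \emph{left step} if $M_t=Q\tran$.

\subsection{Preliminaries}
\label{sec:prelim}

For a vector $z\ne0$, let $s=1$ if $z_1\ge0$ and $s=-1$ otherwise,\footnote{The
second value is misprinted as $0$ in the arXiv text of \cite{Lu}.} and put
\[
H(z)=-s\Big(I-2\,\frac{ww\tran}{w\tran w}\Big),\qquad w=z+s\norm{z}e_1 .
\]
This symmetric orthogonal matrix depends only on $z/\norm{z}$, and it exchanges
that vector with $e_1$. Set $H(0)=I$. For $p\in\R^n$ let
$H_k(p)=\diag\big(I_{k-1},H(p_k,\ldots,p_n)\big)$. Then $H_k(p)$ fixes $E_{k-1}$
pointwise and sends $p$ into $E_k$.

Both algorithms create reflectors $L_k$ and $R_k$ of the form $H_k(\cdot)$. We
abbreviate their products as
\[
U_k=L_1\cdots L_k,\qquad V_k=R_1\cdots R_k,\qquad U_0=I,\quad V_0=I .
\]
Since reflectors with index above $k$ fix $E_k$, the first $k$ columns of these
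products never change again:
\begin{equation}\label{eq:frozen}
U_jz=U_kz\quad\text{and}\quad V_jz=V_kz\qquad(z\in E_k,\ j\ge k).
\end{equation}
A right step $t$ creates $R_k=H_k(V_{k-1}\tran x_t)$ for some $k$. Hence
$z=V_k\tran x_t$ lies in $E_k$, and $x_t=V_kz=V_jz$ by \eqref{eq:frozen}. That is,
\begin{equation}\label{eq:query}
V_j\tran x_t=V_k\tran x_t\in E_k\qquad(j\ge k).
\end{equation}
The same holds with $U$ in place of $V$ for a left step that creates
$L_k=H_k(U_{k-1}\tran x_t)$.

As in \cite{Lu}, the initial condition $x_{1-d},\ldots,x_1$ is independent of $Q$
and of the dice, so we may take it to be fixed. The trajectory of
\eqref{eq:dynamics} is then a Borel function $\Phi(Q)$. To prove an algorithm
exact, it is enough to exhibit one matrix $\Qh$ such that
\begin{itemize}
\item[(a)] $y_t=\Qh x_t$ at each right step $t\le T$, and $y_t=\Qh\tran x_t$ at
each left step $t\le T$;
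\item[(b)] $\Qh$ has the same distribution as $Q$.
\end{itemize}
Indeed, (a) says that the simulated trajectory is $\Phi(\Qh)$, and (b) gives
$\Phi(\Qh)\eqd\Phi(Q)$. We obtain $\Qh$ by appending \emph{extra steps} after time
$T$. An extra step is a right step with a fresh die, in which the zero vector
takes the place of $x_t$ and the trajectory is not updated. These steps occur only
in the proof.

\subsection{The Gaussian Ensemble}
\label{sec:Gaussian}

Algorithm~\ref{alg:Gaussian} is \cite[Algorithm~1]{Lu} in the present notation.
The counters $r$ and $\ell$ record the numbers of right and left steps so far.

\begin{algorithm}[ht]
\caption{HD for $\GE(m,n)$, from \cite{Lu}}\label{alg:Gaussian}
\begin{algorithmic}[1]
\State $r\gets0$, $\ell\gets0$
\For{$t=1,\ldots,T$}
  \If{$t$ is a right step}
    \State $r\gets r+1$; draw $g_t\sim\mathcal{N}(0,I_m)$
    \State $R_r=H_r(V_{r-1}\tran x_t)$,\quad $u_t=U_\ell P_\ell g_t$,\quad
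      $v_t=V_re_r$,\quad $y_t=\sum_{i\le t}u_iv_i\tran x_t$
  \Else
    \State $\ell\gets\ell+1$; draw $g_t\sim\mathcal{N}(0,I_n)$
    \State $L_\ell=H_\ell(U_{\ell-1}\tran x_t)$,\quad $u_t=U_\ell e_\ell$,\quad
      $v_t=V_rP_rg_t$,\quad $y_t=\sum_{i\le t}v_iu_i\tran x_t$
  \EndIf
  \State $x_{t+1}=f_t(y_t,x_t,\ldots,x_{t-d})$
\EndFor
\end{algorithmic}
\end{algorithm}

It helps to picture an $m\times n$ array in which a right step crosses out what
remains of column $r$, and a left step crosses out what remains of row $\ell$. For
a $3\times4$ array and the steps right, left, right, followed by two extra steps,
the entries are crossed out at the times
\[
\begin{bmatrix}1&2&2&2\\1&3&4&5\\1&3&4&5\end{bmatrix}.
\]

\begin{theorem}[{\cite[Theorem~1]{Lu}}]\label{thm:Gaussian}
Let $T\le\min\{m,n\}$. The vectors $(x_t)_{1-d\le t\le T+1}$ computed by
Algorithm~\ref{alg:Gaussian} have the same joint distribution as those given by
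\eqref{eq:dynamics} with $Q\sim\GE(m,n)$ and the same initial condition.
\end{theorem}

\begin{proof}
Append extra steps until $r=n$. Let $N$ be the total number of steps, and put
$\Qh=\sum_{t\le N}u_tv_t\tran$.

(a) Let $t\le T$ be the right step that creates $R_k$. Every $v_i$ with $i>t$ has
the form $V_jw$ with $j\ge k$ and $w\perp E_k$, so $v_i\tran x_t=0$ by
\eqref{eq:query}. Hence $\Qh x_t=y_t$. Left steps are symmetric.

(b) Fix $A\in\R^{m\times n}$. With $\ell$ and $r$ the counters at the end of step
$t$,
\[
\tr(A\tran\Qh)=\sum_{t\le N}u_t\tran Av_t=\sum_{t\le N}a_t\tran g_t,
\qquad
a_t=\begin{cases}
P_\ell U_\ell\tran AV_re_r&\text{at a right step},\\
P_rV_r\tran A\tran U_\ell e_\ell&\text{at a left step},
\end{cases}
\]
and $a_t$ depends only on $g_1,\ldots,g_{t-1}$. Let $B=U\tran AV$, where $U$ and
$V$ are the final products of reflectors. By \eqref{eq:frozen}, the vectors
$U_\ell\tran AV_re_r$ and $Be_r$ have the same norm and the same first $\ell$
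entries. So $\norm{a_t}^2=\sum_{i>\ell}B_{ir}^2$ at a right step, and likewise
$\norm{a_t}^2=\sum_{j>r}B_{\ell j}^2$ at a left step. Each sum runs over the
entries crossed out at time $t$. Every entry is crossed out exactly once, so for
every outcome of the dice
\[
\sum_{t\le N}\norm{a_t}^2=\norm{B}_F^2=\norm{A}_F^2 .
\]
For a fixed vector $a$ we have $\E\exp(a\tran g_t-\frac12\norm{a}^2)=1$.
Integrating over $g_N,\ldots,g_1$ in this order gives
\[
\E\exp\Big(\tr(A\tran\Qh)-\tfrac12\norm{A}_F^2\Big)
=\E\prod_{t\le N}\exp\Big(a_t\tran g_t-\tfrac12\norm{a_t}^2\Big)=1 .
\]
Thus $\Qh$ has the moment generating function of $\GE(m,n)$, and hence that
distribution.
\end{proof}

\subsection{The Haar Orthogonal Ensemble}
\label{sec:Haar}

Algorithm~\ref{alg:Haar} is \cite[Algorithm~2]{Lu}. Step $t$ creates two
reflectors, one from the iterate and one from the die. Both belong to the group
$K_t$ of orthogonal matrices that fix $E_{t-1}$ pointwise, and
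\[
\mathbb{O}(n)=K_1\supset K_2\supset\cdots\supset K_{n+1}=\{I\}.
\]
All we need to know about the Haar measure on $K_t$ is that it is preserved by
transposition and by multiplication on either side by a fixed element of $K_t$.

\begin{algorithm}[ht]
\caption{HD for $\HE(n)$, from \cite{Lu}}\label{alg:Haar}
\begin{algorithmic}[1]
\For{$t=1,\ldots,T$}
  \State Draw $g_t\sim\mathcal{N}(0,I_n)$
  \If{$t$ is a right step}
    \State $R_t=H_t(V_{t-1}\tran x_t)$,\quad $L_t=H_t(g_t)$,\quad
      $y_t=U_tV_t\tran x_t$
  \Else
    \State $L_t=H_t(U_{t-1}\tran x_t)$,\quad $R_t=H_t(g_t)$,\quad
      $y_t=V_tU_t\tran x_t$
  \EndIf
  \State $x_{t+1}=f_t(y_t,x_t,\ldots,x_{t-d})$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~2]{Lu}}]\label{thm:Haar}
Let $T\le n$. The vectors $(x_t)_{1-d\le t\le T+1}$ computed by
Algorithm~\ref{alg:Haar} have the same joint distribution as those given by
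\eqref{eq:dynamics} with $Q\sim\HE(n)$ and the same initial condition.
\end{theorem}

\begin{proof}
Append extra steps until $t=n$, and put $\Qh=U_nV_n\tran$.

(a) At a right step, \eqref{eq:query} and \eqref{eq:frozen} give
$\Qh x_t=U_nV_t\tran x_t=U_tV_t\tran x_t=y_t$. Left steps are symmetric.

(b) Let $W_{n+1}=I$ and $W_t=L_tW_{t+1}R_t$, so that $\Qh=W_1$. We show, for
$t=n+1,\ldots,1$, that $W_t$ is Haar on $K_t$ for every fixed value of
$g_1,\ldots,g_{t-1}$. The case $t=n+1$ is trivial. Let $t\le n$ and fix these
dice. Then $W=W_{t+1}$ is Haar on $K_{t+1}$ for every value of $g_t$, and is
therefore independent of $g_t$. Take $X$ Haar on $K_t$ and independent of $W$. By
rotational invariance, $Xe_t$ and the direction of $P_{t-1}g_t$ are both uniform
on the unit sphere of $E_{t-1}^\perp$. Hence
\begin{equation}\label{eq:absorb}
H_t(g_t)\,W\;\eqd\;H_t(Xe_t)\,W\;=\;X\,\big[X\tran H_t(Xe_t)\big]\,W
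\;\eqd\;XW\;\eqd\;X .
\end{equation}
For the third relation, fix $X$: the bracket lies in $K_{t+1}$ because
$H_t(Xe_t)e_t=Xe_t$, so $W$ absorbs it. For the fourth, fix $W\in K_t$.

At a right step, $W_t=H_t(g_t)WR_t$ with $R_t$ a fixed element of $K_t$, so $W_t$
is Haar by \eqref{eq:absorb}. At a left step $L_t$ is fixed, and the same argument
applies to $W_t\tran=H_t(g_t)W\tran L_t$.
\end{proof}

\begin{remark}\label{rem:general}
The only feature of the dynamics used above is that $x_t$ is a Borel function of
$y_1,\ldots,y_{t-1}$. Both theorems therefore hold for every such rule, and by
(a) they give the joint distribution of the answers as well. Zero or linearly
dependent iterates need no separate treatment, because \eqref{eq:frozen} and
\eqref{eq:query} hold for all inputs.
\end{remark}

\subsection{Related Ensembles}
\label{sec:other}

The extensions indicated in \cite[Section~3.4]{Lu} follow from
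Remark~\ref{rem:general}. A product with the GOE matrix $(Q+Q\tran)/\sqrt2$, where
$Q\sim\GE(n,n)$, is a right step followed by a left step on the same vector. If the
dynamics involves several independent Gaussian or Haar matrices, replace them by
independent copies of HD, one at a time. At each replacement, fix all the other
matrices and dice. The vectors submitted to the matrix being replaced are then
Borel functions of its earlier answers, so the distribution of the whole
trajectory is unchanged. This covers $Q=O_1\Sigma O_2$ with independent factors
and $O_1,O_2$ Haar.

In the complex case, let $H(z)$ be a unitary reflector, depending only on
$z/\norm{z}$, that sends this vector to $e_1$. Put $U_k=L_1^*\cdots L_k^*$ and
$V_k=R_1^*\cdots R_k^*$, draw standard complex Gaussian dice, and replace
transposes by adjoints. The first proof then applies to
$\operatorname{Re}\tr(A^*\Qh)$, with
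$\E\exp(\operatorname{Re}a^*g_t)=\exp(\norm{a}^2/4)$. The second applies to
$W_t=L_t^*W_{t+1}R_t$, with unitary groups $K_t$ and with $H_t^*$ in place of
$H_t$ in \eqref{eq:absorb}.

\section{Conclusion}
\label{sec:conclusion}

Householder Dice is an exact sampler of the whole random matrix, stopped as soon
as the dynamics has no further questions. Letting it finish turns a statement
about trajectories into a statement about one explicit matrix, whose distribution
is found by integrating out the dice from last to first. The choices made by the
dynamics drop out because a sum of squares is constant in the Gaussian case, and
because a subgroup absorbs them in the Haar case.

\end{document}
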